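\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\square$\medskip}
\def\A{{\cal A}}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\bt{{\bf t}}
\def\la{\langle}
\def\ra{\rangle}
\def\ep{\varepsilon}
\def\Ad{\mathop{\rm Ad}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}

\title{\bf Yangian Double Traces and the Boosted\\ Heisenberg Chain at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The half-infinite Heisenberg chain with linearly growing couplings is solved at
every temperature and for both signs of the interaction. Its equilibrium state
is shown to be unique, and all real-time correlation functions of local
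operators are written as finite-dimensional integrals. For the antiferromagnet
these integrals are the traces of type I intertwining operators for the Yangian
double, the step of the trace being the inverse temperature. The spectral
function of the end spin is found in closed form. For the ferromagnet its
long-time decay changes character at a finite temperature.
\end{abstract}

\section{Introduction}

Infinite-dimensional quantum algebras are one of the few sources of closed
formulas for correlation functions. In the Kyoto approach to the massive XXZ
chain \cite{JMMN,JM}, half of the chain is identified with a level one module
and Baxter's corner transfer matrix \cite{Ba} with an exponential of the grading
operator. Expectation values become traces of intertwining operators.
Khoroshkin, Lebedev and Pakuliak \cite{KLP} carried this calculus over to the
centrally extended Yangian double. For an arbitrary step $\gamma$ they expressed
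\begin{equation}\label{ratio}
\frac{\tr\bigl(e^{\gamma d}\,\Phi_{\nu_1}(z_1)\cdots\Phi_{\nu_{2n}}(z_{2n})\bigr)}
{\tr\bigl(e^{\gamma d}\bigr)}
\end{equation}
as an $n$-fold integral.

The meaning of \eqref{ratio} is less clear than its value. The modules are
spaces of formal series, and only the ratio of the two traces is defined. At
$\gamma=2\hbar$ the integrals reproduce static ground state correlation
functions of the XXX chain \cite{N,KMT}. For other $\gamma$ they are known as
solutions of the qKZ equation of level $-2-\gamma/\hbar$ \cite{NPT}. To our
knowledge they have not been shown to be positive, or to be expectation values
in any quantum system.

Our aim is to show that these traces, taken for all $\gamma$, are the complete
solution of an interacting spin chain in real time and at every temperature.
The Hamiltonian is
\begin{equation}\label{K}
K=\sum_{j\ge1}j\,P_j,\qquad P_j=\tfrac12(1+\sigma_j\cdot\sigma_{j+1}).
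\end{equation}
It generates the corner transfer matrix and is the lattice Lorentz boost
\cite{Te,Th}. We allow any real inverse temperature $\beta$, so that $\beta>0$
is the antiferromagnet and $\beta<0$ the ferromagnet. The results are these.
\begin{enumerate}
\item For every $\beta$ there is exactly one equilibrium state $\omega_\beta$.
It is the limit of the finite Gibbs states, and every normal state relaxes to it.
\item For $\beta\ne0$, every multi-time correlation function of local operators
in $\omega_\beta$ is an explicit finite-dimensional integral. For $\beta>0$ it
is the trace \eqref{ratio} with $\gamma=\beta\hbar$. For $\beta<0$ the integrand
has to be changed by a periodic factor.
\item The autocorrelation function of the end spin behaves as
$2/((\beta+2)t^2)$ for $\beta>-2$, as $2t^{-2}\log t$ for $\beta=-2$, and as a
multiple of $t^{-4/|\beta|}$ for $\beta<-2$.
\end{enumerate}
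For comparison, the exact expressions available for thermal real-time
correlation functions of the uniform interacting chain are infinite series of
multiple integrals \cite{Sa,GKKKS,GKM}. Recent proofs about its dynamics concern
transport exponents at infinite temperature; see \cite{Ta} and references there.
We obtain the uniform chain only as a limit (Corollary \ref{unif}), and we do
not treat type II operators.

Several of the ideas are borrowed. That traces should be thermal averages for
the corner Hamiltonian, and that an intertwining operator is a half-infinite
product of $R$-matrices, is the picture of \cite{Ba,JM} in the massive regime,
where it was also examined numerically \cite{OS}. We use Sutherland's form of
the Yang--Baxter equation \cite{Su} and the weight functions of hypergeometric
qKZ theory \cite{TV}. Characterizing correlation functions by exchange,
cyclicity and recursion goes back to \cite{Sm}, and to \cite{BJMST} for the XXX
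ground state.

What is missing from that picture at the isotropic point is a reason why an
equilibrium state should be given by the formula. There is no graded Hilbert
space, and Araki's uniqueness theorem \cite{Ar} does not cover unbounded
couplings. We find that the end spin at different times obeys a closed
quadratic algebra whose leading part is the $S$-matrix of the $O(3)$ sigma model
\cite{ZZ}. The equilibrium condition then becomes a sequence of Riemann--Hilbert
problems, and a maximum principle shows that each has at most one bounded
solution.

Section 2 constructs the dynamics, and Section 3 derives the quadratic algebra.
Uniqueness is proved in Section 4. The integrals are studied in Section 5 and
identified with the correlation functions and with the traces in Section 6. The
last section treats the simplest case, the two-point function.

\section{The Boosted Chain and Its Dynamics}

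Let $M={\rm Mat}_2(\CC)$ and let $\A$ be the $C^*$-algebra
$M\otimes M\otimes\cdots$ of the sites $j=1,2,\ldots$. We identify
$M^{\otimes m}$ with the algebra of the first $m$ sites. We write $y_j$ for
$y\in M$ placed at site $j$, and $\theta$ for the shift $y_j\mapsto y_{j+1}$.
Put $\Ad U(a)=UaU^*$ and
$$
K_n=\sum_{j=1}^{n-1}jP_j,\qquad \alpha^n_t=\Ad e^{itK_n},\qquad
R_j(t)=\frac{1+itP_j}{\sqrt{1+t^2}}=e^{iP_j\arctan t}.
$$

\begin{prop}\label{dyn}
The norm limit $\alpha_t(a)=\lim_n\alpha^n_t(a)$ exists for all $a\in\A$ and
defines a strongly continuous group of automorphisms. For $y\in M$,
\begin{equation}\label{stair}
\alpha_t(y_1)=\lim_{n\to\infty}\Ad\bigl(R_n(t)\cdots R_1(t)\bigr)(y_1).
\end{equation}
\end{prop}

\begin{pf}
The couplings of $K_n$ do not exceed $n$. The Lieb--Robinson bound \cite{LR}
therefore gives an absolute constant $v$ such that
$\|[P_n,\alpha^n_s(a)]\|\le C_ae^{-n+vn|s|}$ for local $a$.

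Let $H_n(t)=K_n+\sum_{j\ge n}g_j(t)P_j$, where the sum is finite, the $g_j$ are
real and continuous, and $|g_n|\le n$. Define $V_n$ by
$\partial_tV_n(t,s)=iH_n(t)V_n(t,s)$ and $V_n(s,s)=1$. For large $n$ the
operator $\alpha^n_s(a)$ lives on the first $n$ sites, so Duhamel's formula gives
$$
\|\Ad V_n(t,s)(a)-\alpha^n_{t-s}(a)\|\le C'_a\,ne^{-n/2},\qquad |t-s|\le 1/(2v).
$$
The choice $H_n=K_{n'}$ with $n'>n$ shows that $\alpha^n_t(a)$ converges
uniformly for $|t|\le1/(2v)$. This extends to all $a$ by density. It extends to
all $t$ because products of strongly convergent sequences of isometries converge
strongly. For the same reason $\Ad V_n(t,0)\to\alpha_t$ strongly, for all $t$
and any such $H_n$.

Next, we have
$$
P_jR_{j+1}R_j-R_{j+1}R_jP_{j+1}=i\,(R'_{j+1}R_j-R_{j+1}R'_j),
$$
since both sides equal $(P_j-P_{j+1})/(1+t^2)$. Let $U=R_n\cdots R_1$ and let
$\partial_j$ differentiate only the factor $R_j$. Then
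$P_jU-UP_{j+1}=i(\partial_{j+1}-\partial_j)U$. Multiplying by $j$ and summing
over $j<n$, we get
$$
\frac{dU}{dt}=i\Bigl(K_n+\frac{n}{1+t^2}P_n\Bigr)U-iU\,\theta(K_n).
$$
So $Ue^{it\theta(K_n)}$ is one of the propagators $V_n(t,0)$. As $\theta(K_n)$
commutes with $y_1$, this proves \eqref{stair}.
\end{pf}

We now let the spins of a local operator carry different times. Put
$\theta_t=\alpha_t\theta\alpha_{-t}$, and for $\bt=(t_1,\ldots,t_m)\in\RR^m$ define
$$
\iota_\bt(y^1\otimes\cdots\otimes y^m)=
\prod_{k=1}^m\theta_{t_1}\cdots\theta_{t_{k-1}}\alpha_{t_k}(y^k_1).
$$
The factors commute, because $\theta_t(\A)$ commutes with $\alpha_t(y_1)$. Hence
$\iota_\bt:M^{\otimes m}\to\A$ is a unital $*$-homomorphism. It is continuous in
$\bt$, and $\iota_{(t,\ldots,t)}(X)=\alpha_t(X)$. For $y\in M$ and
$1\le k\le m$ set
$$
y^{(k)}=\Ad\bigl(R_{k-1}(t_k-t_{k-1})\cdots R_1(t_k-t_1)\bigr)(y_1)\in M^{\otimes m}.
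$$

\begin{prop}\label{gen}
We have
\begin{equation}\label{key}
\iota_\bt(y^{(k)})=\alpha_{t_k}(y_1).
\end{equation}
For $\bt$ in a dense subset of $\RR^m$ the elements $y^{(k)}$ generate the
algebra $M^{\otimes m}$. Consequently the operators $\alpha_t(y_1)$ generate
$\A$ as a $C^*$-algebra.
\end{prop}

\begin{pf}
By \eqref{stair}, the maps $\Ad(R_n(s)\cdots R_2(s))$ converge on $M\otimes M$
to $\iota_{(0,s)}$. Using \eqref{stair} again, we get
$\alpha_s(y_1)=\iota_{(0,s)}(\Ad R_1(s)\,y_1)$. Replace $s$ by $s-t$ and apply
$\alpha_t$:
$$
\alpha_s(y_1)=\iota_{(t,s)}\bigl(\Ad R_1(s-t)\,y_1\bigr).
$$
Inserting this in the last factor of $\iota$ gives, for $Y\in M^{\otimes j}$,
$$
\iota_{(t_1,\ldots,t_{j-1},s)}(Y)=
\iota_{(t_1,\ldots,t_j,s)}\bigl(\Ad R_j(s-t_j)(Y\otimes1)\bigr).
$$
With $s=t_k$ and $j=1,\ldots,k-1$ we obtain \eqref{key}.

Let each of $m$ factors run through a basis of $M$ and form the $4^m$ products
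$(y^1)^{(1)}\cdots(y^m)^{(m)}$. Their determinant in a fixed basis of
$M^{\otimes m}$ is a rational function of $\bt$. It is not identically zero,
since $y^{(k)}\to y_k$ when all differences $t_k-t_l$ tend to infinity. This
proves the second claim. The third follows by letting $\bt\to0$.
\end{pf}

\section{Exchange Relations for the End Spin}

Write $S^a(t)=\alpha_t(\sigma^a_1)$, $a=1,2,3$. At equal times
\begin{equation}\label{pauli}
S^a(t)S^b(t)=\delta^{ab}+i\epsilon^{abc}S^c(t).
\end{equation}
Let $\Pi_0,\Pi_1,\Pi_2$ be the orthogonal projections of $\CC^3\otimes\CC^3$
onto the scalar, antisymmetric and traceless symmetric tensors.

\begin{prop}\label{exch}
The operators $A=S(s)$ and $B=S(s+t)$ satisfy
\begin{align}
(t-2i)\,B\cdot A-(t+2i)\,A\cdot B&=-\frac{12i}{1+t^2},\label{e0}\\
(t-2i)(t+i)\,B\times A+(t+2i)(t-i)\,A\times B&=4i(A+B),\label{e1}\\
(t+i)\,\Pi_2(B^bA^a)-(t-i)\,\Pi_2(A^aB^b)&=0.\label{e2}
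\end{align}
Moreover $\|[X,\alpha_t(Y)]\|\to0$ as $|t|\to\infty$, for all $X,Y\in\A$.
\end{prop}

\begin{pf}
By \eqref{key}, $A$ and $B$ are the images of $\sigma_1$ and
$\Ad R_1(t)\sigma_1$ under one unital homomorphism. So we may compute in
$M\otimes M$. With $\sigma=\sigma_1$ and $\tau=\sigma_2$,
$$
A=\sigma,\qquad (1+t^2)B=\sigma+t^2\tau-t\,\sigma\times\tau,
$$
$$
(1+t^2)A^aB^b=\delta^{ab}+\epsilon^{abc}(i\sigma^c+t\tau^c)+t^2\sigma^a\tau^b
+it(\sigma^b\tau^a-\delta^{ab}\sigma\cdot\tau).
$$
The scalar product, vector product and $\Pi_2$-part of the last expression are
$$
3+t(t-2i)\,\sigma\cdot\tau,\qquad 2i\sigma+2t\tau+t(t-i)\,\sigma\times\tau,\qquad
t(t+i)\,\Pi_2(\sigma^a\tau^b).
$$
The tensor $B^bA^a$ is the adjoint of $A^aB^b$, so it is obtained by changing
$i$ to $-i$ in these formulas. Its contraction with $\epsilon^{abc}$ is
$-B\times A$. Substitution gives \eqref{e0}--\eqref{e2}.

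Since $B=\tau+O(1/t)$, we have $\|[A^a,B^b]\|=O(1/|t|)$. The last claim now
follows from Proposition \ref{gen}.
\end{pf}

Relations \eqref{e0}--\eqref{e2} can be written together as
\begin{equation}\label{ZF}
B^bA^a=\sum_{c,d}Z(t)^{ab}_{cd}\,A^cB^d+(\hbox{a linear combination of }1,A^c,B^c),
\end{equation}
with all coefficients regular for real $t$. Here
$$
Z(t)=\frac{t+2i}{t-2i}\,\Pi_0+\frac{(t+2i)(t-i)}{(t-2i)(t+i)}\,\Pi_1+
\frac{t-i}{t+i}\,\Pi_2
$$
is the $S$-matrix of the $O(3)$ sigma model at rapidity $\pi t$.

\section{Uniqueness of the Equilibrium State}

Let $\beta\ne0$. We call a function on $\RR$ {\it regular} if it has a bounded
continuous extension to the closed strip between $\Im t=0$ and $\Im t=\beta$
which is holomorphic inside. A state $\omega$ is an equilibrium (KMS) state at
$\beta$ if for all $X,Y\in\A$ the function $\omega(X\alpha_t(Y))$ is regular and
takes the value $\omega(\alpha_t(Y)X)$ at $t+i\beta$. At $\beta=0$ the only
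equilibrium state is the normalized trace.

We use three standard facts \cite[5.3.3, 5.3.25, 5.3.30]{BR}. KMS states are
invariant. If a sequence of dynamics converges strongly, then weak$^*$ limit
points of their KMS states at $\beta$ are KMS states of the limit. The KMS
states at $\beta$ form a compact convex set whose extreme points are factor
states.

The central step is the following vanishing statement. In it $Z_j$ denotes $Z$
acting on the $j$-th and the last factor of $(\CC^3)^{\otimes(m+1)}$.

\begin{prop}\label{van}
Let $m\ge1$ and let $t_1,\ldots,t_m$ be distinct real numbers. Let $G$ be a
regular function with values in $(\CC^3)^{\otimes(m+1)}$ such that
\begin{equation}\label{RH}
G(t+i\beta)=Z_1(t-t_1)\cdots Z_m(t-t_m)\,G(t)\quad(t\in\RR),\qquad
G(t_1)=\cdots=G(t_m)=0 .
\end{equation}
Then $G=0$.
\end{prop}

\begin{pf}
Put $\kappa=2$ if $\beta>0$ and $\kappa=-1$ if $\beta<0$, and let
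$b(t)=(t-i\kappa)/(t+i\kappa)$. The eigenvalues of $b(t)Z(t)$ on the ranges of
$\Pi_0,\Pi_1,\Pi_2$ are
$$
1,\quad\frac{t-i}{t+i},\quad\frac{(t-i)(t-2i)}{(t+i)(t+2i)}\qquad(\beta>0),
$$
$$
\frac{(t+i)(t+2i)}{(t-i)(t-2i)},\quad\frac{t+2i}{t-2i},\quad1\qquad(\beta<0).
$$
In both cases $bZ$ is holomorphic and of norm at most one in the half-plane
$\beta\Im t\ge0$, and unitary on the real line.

With $w=-it/\beta$ and $c=\kappa/\beta>0$, set
$$
\chi(t)=\frac1{\sin(\pi w)\,\Gamma(c+w)\,\Gamma(c+1-w)} .
$$
Then $\chi(t+i\beta)=b(t)\chi(t)$. In the closed strip the only singularities of
$\chi$ are simple poles at $0$ and $i\beta$. By Stirling's formula
$\chi(t)=O(|t|^{-2c})$ at infinity.

Since $Z^{\pm1}$ are holomorphic near $\RR$, equation \eqref{RH} continues $G$
holomorphically across both boundary lines. Also $G$ vanishes at $t_j$ and at
$t_j+i\beta$. Therefore
$$
H(t)=G(t)\prod_{j=1}^m\chi(t-t_j)
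$$
is holomorphic on the closed strip and tends to zero at infinity. It satisfies
$H(t+i\beta)=T(t)H(t)$, where $T$ is the ordered product of the
$(bZ_j)(t-t_j)$. Use this equation to continue $H$ to the strip of double width.

The maximum of $\|H\|$ over the original strip is attained on its boundary. As
$T$ is unitary on $\RR$, it is attained on the line $\Im t=\beta$. As
$\|T\|\le1$, it is also the maximum over the double strip, and that line lies in
the interior of the double strip. The subharmonic function $\|H\|$ is thus
constant. It tends to zero, so $H=0$.
\end{pf}

By a {\it system of correlators} we mean a sequence of continuous functions
$$
W_n(t_1,\ldots,t_n)=\la S^{a_1}(t_1)\cdots S^{a_n}(t_n)\ra\in(\CC^3)^{\otimes n},
\qquad W_0=1,
$$
with two properties.
\begin{itemize}
\item[(i)] Relations \eqref{pauli}--\eqref{e2} may be applied to any two
adjacent factors.
\item[(ii)] For distinct $t_1,\ldots,t_{n-1}$ the function $W_n$ is regular in
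$t_n$, and $\la\cdots S^a(t+i\beta)\ra=\la S^a(t)\cdots\ra$.
\end{itemize}
No positivity is required. Every KMS state gives such a system.

\begin{prop}\label{uniq}
Two systems of correlators with the same $W_1$ coincide.
\end{prop}

\begin{pf}
Suppose that they agree in all orders below $n$, where $n\ge2$. Fix distinct
$t_1,\ldots,t_{n-1}$ and let $G(t)$ be the difference of the two functions
$W_n(t_1,\ldots,t_{n-1},t)$. The lower order terms of \eqref{ZF} cancel in the
difference. Moving $S(t)$ to the first place and using (ii), we get the equation
in \eqref{RH}.

For $t=t_j$, move $S(t)$ only until it stands next to $S(t_j)$. This multiplies
$G(t_j)$ by an invertible matrix, and the result is zero by \eqref{pauli}.
Proposition \ref{van} now gives $G=0$. By continuity the two functions $W_n$
agree everywhere.
\end{pf}

\begin{thm}\label{T1}
For every real $\beta$ the chain \eqref{K} has exactly one KMS state
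$\omega_\beta$, and for local $X$
$$
\omega_\beta(X)=\lim_{n\to\infty}\frac{\tr(e^{-\beta K_n}X)}{\tr e^{-\beta K_n}} .
$$
If a state $\psi$ is normal in the GNS representation of $\omega_\beta$, then
$\psi(\alpha_t(X))\to\omega_\beta(X)$ as $|t|\to\infty$. For $\beta\ne0$ this
representation generates a factor of type ${\rm III}_1$.
\end{thm}

\begin{pf}
Let $\omega$ be an invariant factor state with GNS representation $\pi$. By
Proposition \ref{exch}, every weak limit point of $\pi(\alpha_t(X))$ as
$|t|\to\infty$ is central. It is therefore a scalar, and by invariance the
scalar is $\omega(X)$. Thus
\begin{equation}\label{mix}
\pi(\alpha_t(X))\to\omega(X)\qquad\hbox{$\sigma$-weakly}.
\end{equation}
This settles the case $\beta=0$.

Let $\beta\ne0$, let $\omega$ be an extreme KMS state, and put
$v=\omega(\sigma_1)\in\RR^3$. By \eqref{e2} and \eqref{pauli}, the function
$G(t)=\Pi_2W_2(0,t)$ satisfies \eqref{RH} with $m=1$. Hence it vanishes. Letting
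$t\to\infty$ and using \eqref{mix}, we find $\Pi_2(v\otimes v)=0$, so $v=0$.

All extreme KMS states thus have $W_1=0$. They coincide by Propositions
\ref{uniq} and \ref{gen}. By the Krein--Milman theorem there is at most one KMS
state. The finite Gibbs states, extended by the normalized trace, are KMS states
for $\alpha^n$. All their limit points are KMS states for $\alpha$, which gives
existence and convergence. Relaxation is \eqref{mix}.

Finally, the modular group of $\omega_\beta$ extends $\alpha_{-\beta t}$. By
\eqref{mix} its only invariant vectors are the multiples of the cyclic vector,
so the centralizer of $\omega_\beta$ is trivial. A von Neumann algebra other
than $\CC$ which has a faithful normal state with trivial centralizer is a
factor of type ${\rm III}_1$ \cite{Lo}.
\end{pf}

\section{Integral Formula}

Fix $\beta\ne0$ and introduce the even function
$$
\varphi(y)=\frac{\sin(\pi y/\beta)}{\pi y/\beta}\times
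\begin{cases}
\dfrac{\Gamma(1/\beta)^2}{\Gamma\bigl(\frac{1+y}\beta\bigr)\Gamma\bigl(\frac{1-y}\beta\bigr)},&\beta>0,\\[4mm]
\dfrac{\Gamma\bigl(1-\frac{1+y}\beta\bigr)\Gamma\bigl(1-\frac{1-y}\beta\bigr)}{\Gamma(1-1/\beta)^2},&\beta<0 .
\end{cases}
$$
Put $\Delta(y)=y\varphi(y)$ and $D(y)=\Delta(y)/(1-y)$. Then $\Delta$ is odd and
$\Delta'(0)=D'(0)=1$. Absorbing $1-y$ in a $\Gamma$-function, we see that
\begin{equation}\label{cross}
D(\beta-y)=D(y).
\end{equation}
Let $\Sigma$ be the closed strip in which $\Re y$ lies between $0$ and $\beta$,
and let $\delta=\min(1,|\beta|)/10$. At distance less than $10\delta$ from
$\Sigma$ the function $D$ is holomorphic, and its only zeros are $0$ and
$\beta$. For large $\lambda=\Im y$ Stirling's formula gives there
\begin{equation}\label{stir}
|D(y)|\asymp\Lambda(\lambda),\qquad
\Lambda(\lambda)=(1+\lambda^2)^{-1/\beta}\times
\begin{cases}e^{2\pi|\lambda|/\beta},&\beta>0,\\ 1,&\beta<0.\end{cases}
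\end{equation}

Consider words in formal letters $\Phi^*_\ep(x)$ and $\Phi_\nu(x)$, where
$\ep,\nu=\pm$. Regard $\Phi^*$ as an opening and $\Phi$ as a closing bracket. A
word is {\it admissible} if it is correctly bracketed and matching letters have
equal arguments. Let an admissible word $w$ have $n$ pairs. The $k$-th pair
occupies the positions $l_k<r_k$ and has argument $x_k$, where
$l_1<\cdots<l_n$. We assume $|\Re x_k|<\delta$.

Call the letters $\Phi^*_-$ and $\Phi_+$ {\it marked}. If their number is not
$n$, put $\la w\ra=0$. Otherwise let $p_1<\cdots<p_n$ be their positions, and put
\begin{equation}\label{main}
\la w\ra=\prod_{k<k'}c_{kk'}\int_{C_1}\frac{du_1}{2\pi i}\cdots
\int_{C_n}\frac{du_n}{2\pi i}\ \prod_{a<b}D(u_b-u_a)\prod_{a,k}f_{ak}(u_a-x_k).
\end{equation}
The empty word has value $1$. Here $c_{kk'}=D(x_{k'}-x_k)$ if the two pairs are
disjoint ($r_k<l_{k'}$), and $c_{kk'}=-\varphi(x_{k'}-x_k)$ if they are nested.
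The functions $f_{ak}$ are given by the table
\begin{equation}\label{table}
\begin{array}{c|ccccc}
&p_a<l_k&p_a=l_k&l_k<p_a<r_k&p_a=r_k&p_a>r_k\\ \hline
f_{ak}(y)&1/D(-y)&-1/\Delta(y)&-1/\varphi(y)&1/\Delta(y)&1/D(y)
\end{array}
\end{equation}

It remains to specify the contours. Near the imaginary axis the integrand has
poles in $u_a$ at the points $x_k$ with $r_k\le p_a$, called {\it left poles},
and at the points $x_k$ with $l_k\ge p_a$, called {\it right poles}. The contour
$C_a$ lies in $|\Re u|<2\delta$ and is vertical at infinity. It runs upwards if
$\beta>0$ and downwards if $\beta<0$. With respect to this direction it has the
left poles on its left and the right poles on its right. Such contours exist
whenever disjoint pairs have different arguments.

\begin{prop}\label{est}
Let $d_a=\min_k|\Im(u_a-x_k)|$. At a fixed positive distance from the poles, the
integrand of \eqref{main} multiplied by $\prod c_{kk'}$ is bounded by
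$C\prod_a(1+d_a)^{-1-\eta}$, where $C$ and $\eta>0$ do not depend on the
variables. In particular the integral converges absolutely.
\end{prop}

\begin{pf}
Write $\lambda_a=\Im u_a$ and $\tau_k=\Im x_k$. Each variable $u_a$ occurs in
exactly one factor $\pm1/\Delta$. By \eqref{stir} the expression is at most
$C\,\Xi\prod_a(1+d_a)^{-1}$, where
$$
\Xi=\frac{\prod_{a<b}\Lambda(\lambda_a-\lambda_b)\prod_{k<k'}\Lambda(\tau_k-\tau_{k'})}
{\prod_{a,k}\Lambda(\lambda_a-\tau_k)} .
$$

Let $\beta<0$. Choose $a,k$ for which $|\lambda_a-\tau_k|$ is smallest. Then
$|\lambda_b-\lambda_a|\le2|\lambda_b-\tau_k|$ and
$|\tau_{k'}-\tau_k|\le2|\tau_{k'}-\lambda_a|$. So the factors of $\Xi$ that
involve $a$ or $k$ have product at most $C/\Lambda(\lambda_a-\tau_k)$. Removing
them and repeating, we get $\Xi\le C\prod_a(1+d_a)^{-2/|\beta|}$.

Let $\beta>0$. Put $\mu=\sum\delta_{\lambda_a}-\sum\delta_{\tau_k}$ and
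$Q(\lambda)=\mu((-\infty,\lambda])$. The function $Q$ has compact support and
integer values, and
$$
2\log\Xi=\iint\log\Lambda(\lambda-\lambda')\,d\mu\,d\mu
=-\iint(\log\Lambda)''(\lambda-\lambda')\,Q(\lambda)Q(\lambda')\,d\lambda\,d\lambda' .
$$
Now $\beta(\log\Lambda)''$ is $4\pi$ times the Dirac measure plus a function of
$L^1$-norm $4$. Hence $\beta\log\Xi\le-(2\pi-2)\int Q^2$. Integrating the
$1$-Lipschitz function $\min_k|\lambda-\tau_k|$ against $\mu$ gives
$\sum d_a\le\int|Q|\le\int Q^2$. So $\Xi$ decays exponentially in each $d_a$.
\end{pf}

For $\bt\in\RR^m$ and $X\in M^{\otimes m}$ put $x_k=-it_k$ and
\begin{equation}\label{O}
O_\bt(X)=\sum_{\ep,\nu}X_{\ep_1\ldots\ep_m,\nu_1\ldots\nu_m}\,
\Phi^*_{\ep_1}(x_1)\cdots\Phi^*_{\ep_m}(x_m)\,\Phi_{\nu_m}(x_m)\cdots\Phi_{\nu_1}(x_1).
\end{equation}
Products of such expressions are linear combinations of admissible words.

\begin{prop}\label{rules}
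The function $\la w\ra$ extends holomorphically to the whole domain
$|\Re x_k|<\delta$. The following rules hold inside $\la\,\cdot\,\ra$, within
any admissible word:
\begin{align}
\sum_\ep\Phi^*_\ep(x)\Phi_\ep(x)&=1,\label{r1}\\
\Phi_\nu(x)\Phi^*_\ep(x)&=\delta_{\nu\ep},\label{r2}\\
O_{(\ldots,s,t,\ldots)}(X)&=O_{(\ldots,t,s,\ldots)}\bigl(\Ad R_j(s-t)X\bigr).\label{r3}
\end{align}
In \eqref{r3} the arguments $s,t$ occupy the places $j,j+1$.
\end{prop}

\begin{pf}
{\it Holomorphy.} The function $\la w\ra$ is holomorphic off the hyperplanes
$x_k=x_{k'}$ with $r_k<l_{k'}$. Near a generic point of such a hyperplane, only
the variables with $r_k\le p_a\le l_{k'}$ are pinched. Push their contours
across $x_k$. At most one variable contributes a residue to any one term,
because $D(0)=0$. This residue has at most a simple pole at $x_k=x_{k'}$, which
is cancelled by $c_{kk'}$. The remaining integrals are not pinched. What is left
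of the singular set has codimension two and is removable. It is therefore enough
to prove the rules for generic arguments.

{\it Rule \eqref{r1}.} Each of the two terms has one marked letter. By
\eqref{table} the integrands differ only in sign. The pole $x$ is a left pole
for $\ep=+$ and a right pole for $\ep=-$. So the sum is the residue of
$1/\Delta(u-x)$, which sets $u=x$ in all other factors. For another variable
$u_b$, the factor $D(\pm(u_b-x))$ then cancels the factor $f$ of $u_b$ with the
deleted pair. For another pair, the factor $f$ of $u$ cancels the factor $c$.
What remains is \eqref{main} for the shorter word.

{\it Rule \eqref{r2}.} Let the two letters belong to the pairs $k,k'$, so that
$l_{k'}=r_k+1$, and let $x_{k'}\to x_k=x$. Since $c_{kk'}\to0$, only the
residues described in the first step survive. If $(\nu,\ep)=(-,+)$, no variable
is pinched and the limit is zero.

If $\nu=\ep$, one variable $u$ is pinched. Its factors with the pairs $k,k'$ are
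$$
\frac1{\Delta(u-x_k)D(x_{k'}-u)}\quad(\nu=+),\qquad
\frac{-1}{D(u-x_k)\Delta(u-x_{k'})}\quad(\nu=-).
$$
In both cases $c_{kk'}$ times the residue at $u=x_k$ tends to $1$. For a
variable $u_b$ attached to an earlier letter, $D(x-u_b)$ cancels $f_{bk'}$. For
one attached to a later letter, $D(u_b-x)$ cancels $f_{bk}$. In either case the
surviving factor is that of the merged pair $(l_k,r_{k'})$. For any third pair,
the factor $f$ of $u$ cancels one of its two factors $c$ with $k,k'$, and the
other is its factor $c$ with the merged pair. We obtain the shorter word.

If $(\nu,\ep)=(+,-)$, two variables $u,u'$ are pinched. They carry the first and
the second displayed factor respectively, together with $D(u'-u)$. In the limit,
the residue in $u$ leaves $-1/\Delta(u'-x)$ and the residue in $u'$ leaves
$1/\Delta(u-x)$. All other factors and the contours are the same in these two
terms, so they cancel.

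{\it Rule \eqref{r3}.} Split the table \eqref{table} into contributions of the
two letters of a pair: $f_{ak}=-g^*g/\varphi$, where
$$
g^*(y)=\frac{y+1}y,\ \ \frac1y,\ \ 1\quad(p_a<,=,>l_k),\qquad
g(y)=1,\ \ -\frac1y,\ \ \frac{y-1}y\quad(p_a<,=,>r_k).
$$
The product of all factors $\varphi$ and $c$ is unchanged by the interchange of
$s$ and $t$. In the factors $g^*$ replace $x_k$ for a moment by an independent
nearby point $x^*_k$. Then a single contour, with all $x_k$ on its left and all
$x_k^*$ on its right, serves all variables.

Take two adjacent letters $\Phi(z)\Phi(z')$. The factors $g$ of a variable
attached elsewhere are symmetric in $z,z'$. If exactly one of the two letters is
marked, then up to a common symmetric factor the components $+-$ and $-+$
contain $u-z'$ and $u-z-1$. Let $P$ be the permutation and
$\rho(z)=(1+zP)/(1+z)$. We have
$$
\binom{u-z}{u-z'-1}=\rho(z-z')\binom{u-z'}{u-z-1}.
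$$
If both letters are marked, the integrand contains $(u-z')(u'-z-1)D(u'-u)$.
Interchanging $z$ and $z'$ changes this by $(z-z')\Delta(u'-u)$. That is
antisymmetric in $u,u'$ while the rest of the integrand is symmetric, so the
integral does not change.

Thus in all cases the interchange of $z,z'$ acts on the two indices by
$\rho(z-z')$. The same computation applies to $\Phi^*(z)\Phi^*(z')$, with $u+1$
in place of $u$. Apply it to both halves of \eqref{O}. Passing from the
arguments $(x,x')$ to $(x',x)$ amounts to replacing $X$ by
$\rho(x-x')X\rho(x'-x)$. For $x=-it$ and $x'=-is$ this is $\Ad R_j(s-t)X$.
Finally let $x_k^*\to x_k$. No contour is pinched, because $x_k$ and $x_k^*$ are
never poles of the same variable.
\end{pf}

\begin{prop}\label{cyc}
Let $y^1,\ldots,y^n\in M$ and let $t_1,\ldots,t_{n-1}$ be distinct real numbers.
The function $\la O_{t_1}(y^1)\cdots O_{t_{n-1}}(y^{n-1})O_t(y^n)\ra$ is regular
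in $t$. Its value at $t+i\beta$ is
$\la O_t(y^n)O_{t_1}(y^1)\cdots O_{t_{n-1}}(y^{n-1})\ra$.
\end{prop}

\begin{pf}
All pairs are now disjoint. Let $u$ stand for a variable attached to one of the
first $n-1$ pairs and $u'$ for a variable attached to the last pair. The only
factors that couple the two groups are
\begin{equation}\label{couple}
D(x_n-x_k),\qquad D(u'-u),\qquad 1/D(x_n-u),\qquad 1/D(u'-x_k).
\end{equation}
Let $x_n=-it$ move in the $\delta$-neighbourhood of $\Sigma$. Keep the contours
of the $u$ within $2\delta$ of the imaginary axis, and those of the $u'$ within
$2\delta$ of the vertical line through $x_n$. For $u$, treat $x_n-\beta$ as a
left pole and $x_n$ as a right pole. For $u'$, treat $x_k$ as a left pole and
$x_k+\beta$ as a right pole.

All arguments in \eqref{couple} stay within $5\delta$ of $\Sigma$, so no other
singularity is met. This gives a holomorphic continuation away from the points
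$x_n=x_k$ and $x_n=x_k+\beta$. It is bounded as $|\Im x_n|\to\infty$. Indeed,
the contours can then be taken to be vertical lines with a bounded number of
indentations of fixed size, and the estimate of Proposition \ref{est} applies
without change.

Near $\Re x_n=\beta$, substitute $x_n=x+\beta$ and $u'=v+\beta$. By
\eqref{cross} the factors \eqref{couple} become
$$
D(x_k-x),\qquad D(u-v),\qquad 1/D(u-x),\qquad 1/D(x_k-v).
$$
These are the factors of the word in which the last pair stands first, and the
contours are those of that word. By Proposition \ref{rules} the exceptional
points on both boundary lines are removable.
\end{pf}

\section{Correlation Functions}

\begin{thm}\label{T2}
Let $\beta\ne0$, $X_i\in M^{\otimes m_i}$ and $\bt_i\in\RR^{m_i}$. Then
\begin{equation}\label{corr}
\omega_\beta\bigl(\iota_{\bt_1}(X_1)\cdots\iota_{\bt_r}(X_r)\bigr)=
\la O_{\bt_1}(X_1)\cdots O_{\bt_r}(X_r)\ra .
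\end{equation}
In particular, the choice $\bt_i=(t_i,\ldots,t_i)$ expresses
$\omega_\beta(\alpha_{t_1}(X_1)\cdots\alpha_{t_r}(X_r))$ through the integrals
\eqref{main} of dimension $m_1+\cdots+m_r$. For distinct times
$t_1,\ldots,t_r$ these integrals apply as they stand, with no passage to a limit.
\end{thm}

\begin{pf}
Inside $\la\,\cdot\,\ra$, rule \eqref{r2} gives $O_\bt(X)O_\bt(Y)=O_\bt(XY)$.
Rule \eqref{r1} gives $O_{(\bt,s)}(X\otimes1)=O_\bt(X)$ and $O_\bt(1)=1$. With
\eqref{r3} we get
$$
O_\bt(y^{(k)})=O_{(t_1,\ldots,t_k)}(y^{(k)})=O_{(t_k,t_1,\ldots,t_{k-1})}(y_1)=O_{t_k}(y).
$$
So $O_\bt$ behaves as a unital homomorphism satisfying \eqref{key}. Only these
properties were used to derive \eqref{pauli}--\eqref{e2}. Hence the functions
$$
\la O_{t_1}(\sigma^{a_1})\cdots O_{t_n}(\sigma^{a_n})\ra
$$
have property (i) of Section 4. They have property (ii) by Proposition \ref{cyc}.

Their one-point function vanishes. For $\sigma^1$ and $\sigma^2$ the number of
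marked letters is wrong. For $\sigma^3$, the reflection $u\mapsto2x-u$ shows
that $\la\Phi^*_+\Phi_+\ra=\la\Phi^*_-\Phi_-\ra$, because $\Delta$ is odd. The
state $\omega_\beta$ also has $W_1=0$. Proposition \ref{uniq} therefore gives
\eqref{corr} when all $m_i=1$.

For generic $\bt_i$, write $X_i$ as a polynomial in the elements $y^{(k)}$, by
Proposition \ref{gen}. Both sides of \eqref{corr} then reduce in the same way to
the case just proved. Both are continuous in the $\bt_i$, so they agree
everywhere.
\end{pf}

We now compare with the Yangian double. Let $\beta>0$, $\hbar=1$ and
$\gamma=\beta$. Number the operators from left to right, and let
$p_1<\cdots<p_n$ be the positions of the plus components. According to
\cite[(5.1)]{KLP}, the ratio \eqref{ratio} is, up to a constant depending on $n$,
\begin{multline}\label{KLP}
\prod_{i<j}\zeta(z_j-z_i)\int\prod_adu_a\prod_{a<b}D(u_b-u_a)\\
\times\prod_a\Bigl[\prod_j\Gamma\Bigl(\frac{u_a-z_j}\beta\Bigr)
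\Gamma\Bigl(\frac{z_j+1-u_a}\beta\Bigr)\prod_{j<p_a}(u_a-z_j-1)\prod_{j>p_a}(u_a-z_j)\Bigr].
\end{multline}
The contours separate the poles among the points $z_j-r\beta$ from those among
the points $z_j+1+r\beta$, $r\ge0$. In terms of the double $\Gamma$-function
with periods $2$ and $\beta$, the infinite product that defines $\zeta$ in
\cite{KLP} reads
$$
\zeta(z)\propto\frac{\Gamma_2(2+z)\,\Gamma_2(2+\beta-z)}{\Gamma_2(1+z)\,\Gamma_2(1+\beta-z)},
\qquad\hbox{whence}\qquad
\zeta(z)\zeta(z+1)\propto\frac1{\Gamma\bigl(\frac{1+z}\beta\bigr)\Gamma\bigl(1-\frac z\beta\bigr)} .
$$
The dual operator at position $l$ is a constant multiple of
$(-1)^l\ep\,\Phi_{-\ep}(x-1)$. We normalize it by \eqref{r2}.

Specialize \eqref{KLP} to an admissible word and put $y=u_a-x_k$. The four
$\Gamma$-functions of the $k$-th pair give a constant multiple of
$1/(y\Delta(y))$. In the five cases of \eqref{table} the linear factors are
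$$
y(y+1),\qquad y,\qquad y^2,\qquad y,\qquad y(y-1).
$$
Together with the signs $\ep$ this reproduces the product of the $f_{ak}$.

For two pairs with $d=x_{k'}-x_k$, the factors $\zeta$ give
$$
\zeta(d-1)\zeta(d)^2\zeta(d+1)\propto D(d)\quad\hbox{(disjoint)},\qquad
\zeta(d)\zeta(d+1)\zeta(-d)\zeta(1-d)\propto\varphi(d)\quad\hbox{(nested)},
$$
with the same constant in both cases. The signs $(-1)^l$ supply a factor $-1$
for each nesting. So \eqref{KLP} equals \eqref{main} up to a constant depending
only on $n$, and the normalization \eqref{r2} fixes that constant. We have proved

\begin{cor}
For every $\gamma/\hbar=\beta>0$, the normalized Yangian double traces of
products of the operators \eqref{O} are the correlation functions \eqref{corr}
of the chain \eqref{K} at inverse temperature $\beta$. In particular they define
a positive functional and are bounded by $\prod_i\|X_i\|$.
\end{cor}

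Theorem \ref{T1} also accounts for the fact that only a ratio of traces can be
defined. A state of type III is not given by a density matrix in any irreducible
representation of $\A$.

The uniform chain is contained in these formulas as the limit of small step.

\begin{cor}\label{unif}
Let $\bar\alpha$ be the dynamics of $\sum_{j\in\mathbb Z}P_j$ and let
$\bar\omega_b$ be its KMS state at inverse temperature $b$. For local
$X_1,\ldots,X_r$,
$$
\bar\omega_b\bigl(\bar\alpha_{t_1}(X_1)\cdots\bar\alpha_{t_r}(X_r)\bigr)=
\lim_{L\to\infty}\omega_{b/L}\bigl(\alpha_{t_1/L}(\theta^LX_1)\cdots\alpha_{t_r/L}(\theta^LX_r)\bigr).
$$
\end{cor}

\begin{pf}
After a shift by $L$, the Hamiltonian $K/L$ becomes $\sum_{j>-L}(1+j/L)P_j$.
Extend its dynamics trivially, and its KMS state by the trace, to the sites on
the left. The generators converge on local elements, which form a core for the
generator of $\bar\alpha$ \cite[6.2.4]{BR}. By the Trotter--Kato theorem the
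dynamics converge strongly. Every limit point of the states is then a KMS state
for $\bar\alpha$ at $b$. A chain with bounded finite-range interaction has only
one such state \cite{Ar}.
\end{pf}

\section{The Two-Point Function}

By uniqueness $\omega_\beta$ is invariant under rotations, so
$\omega_\beta(S^a(0)S^b(t))=\delta^{ab}C(t)$. Theorem \ref{T2} gives $C$ as a
double integral, but it is easier to use \eqref{e0} directly:
\begin{equation}\label{feq}
(t-2i)\,C(-t)-(t+2i)\,C(t)=-\frac{4i}{1+t^2}.
\end{equation}
At $\beta=0$ the function $C$ is even, and so $C(t)=1/(1+t^2)$. For $\beta\ne0$
put $\xi=-4/\beta$ and $s(E)=\sinh(|\beta|E/2)$.

\begin{thm}\label{T3}
For $\beta\ne0$,
$$
C(t)=\int_{-\infty}^\infty\frac{q(E)}{1-e^{-\beta E}}\,e^{iEt}\,dE,
$$
where $q$ is odd and is given for $E>0$ by
\begin{equation}\label{q}
q(E)=2\int_0^E\Bigl(\frac{s(E)}{s(x)}\Bigr)^{\xi}e^{-x}dx\quad(\beta>0),\qquad
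q(E)=-2\int_E^\infty\Bigl(\frac{s(E)}{s(x)}\Bigr)^{\xi}e^{-x}dx\quad(\beta<0).
\end{equation}
As $t\to+\infty$,
$$
C(t)\sim
\begin{cases}
\dfrac2{(\beta+2)\,t^2},&\beta>-2,\\[3mm]
\dfrac{2\log t}{t^2},&\beta=-2,\\[3mm]
\dfrac{\pi\xi\,|\beta|^{\xi-1}\,\Gamma(3\xi/4)}{2\,\Gamma(1-\xi/4)\sin(\pi\xi/2)}\ t^{-\xi},&\beta<-2 .
\end{cases}
$$
\end{thm}

\begin{pf}
Write $C(t)=\int e^{iEt}d\mu(E)$ with a probability measure $\mu$. The KMS
condition says that the reflected measure is $\check\mu=e^{-\beta E}\mu$. Put
$q=\mu-\check\mu$ and $h=\mu+\check\mu$. The Fourier transform of \eqref{feq} is
$$
q'+2h=2e^{-|E|}.
$$
So $q'$ is a finite measure and $q$ is a bounded function. By \eqref{mix} we
have $C(t)\to0$, so $\mu$ has no atom at zero. Hence $\mu$ has density
$q/(1-e^{-\beta E})$, and $h=\coth(\beta E/2)\,q$. For $E>0$ we obtain
\begin{equation}\label{ode}
q'+2\coth(\beta E/2)\,q=2e^{-E}.
\end{equation}
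The homogeneous solution $s(E)^\xi$ is unbounded at zero if $\beta>0$ and at
infinity if $\beta<0$. This forces \eqref{q}.

Equation \eqref{feq} gives $t\Im C=2/(1+t^2)-2\Re C$. It is therefore enough to
find the asymptotics of
$$
\Re C(t)=\int_0^\infty h(E)\cos(Et)\,dE .
$$
By \eqref{q} and \eqref{ode}, the function $h$ is smooth for $E>0$ and decays
exponentially with all its derivatives. So the asymptotics is determined term by
term by the expansion of $h$ at zero. A term $E^{p-1}$ contributes
$\Gamma(p)\cos(\pi p/2)\,t^{-p}$, and logarithms are obtained by differentiating
in $p$.

Expanding the integrand in \eqref{q}, we find
$$
q(E)=q_0(E)+s(E)^\xi\,(c+c'\log E),
$$
where $q_0$ is analytic and vanishes at zero. Here $c=c'=0$ if $\beta>0$, and
$c'=0$ unless $\xi$ is a positive integer. For $\xi\ne1,2$, equation \eqref{ode}
gives
$$
q_0(E)=\frac{2E}{1-\xi}-\frac{2E^2}{2-\xi}+O(E^3).
$$
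The corresponding linear term of $h$ is $-2E/(\beta+2)$, and it contributes
$2/((\beta+2)t^2)$. This is the leading contribution when $\xi<0$ or $\xi>2$,
that is, when $\beta>-2$.

For $\xi=2$ we have $h=2+2E\log E+O(E)$, which gives $2t^{-2}\log t$.

For $0<\xi<2$ and $\xi\ne1$, the leading contribution comes from the term
$-c\,(|\beta|E/2)^{\xi-1}$ of $h$. The constant $-c/2$ is the finite part of
$\int_0^\infty e^{-x}s(x)^{-\xi}dx$, which is a Beta integral:
$$
-c=2^{\xi-1}\xi\ \frac{\Gamma(3\xi/4)\,\Gamma(1-\xi)}{\Gamma(1-\xi/4)} .
$$
The reflection formula for $\Gamma$ now gives the stated coefficient. For
$\xi=1$ we have $h=-\log E+O(1)$, which gives $\pi/(2t)$ and agrees with the
same formula.
\end{pf}

There is a simple check of these formulas. The equation of motion
$\dot S(0)=-\sigma_1\times\sigma_2$ gives
$C'(0)=-2i\,\omega_\beta(\sigma_1^3\sigma_2^3)$, so that
$$
\omega_\beta(\sigma^3_1\sigma^3_2)=-\frac12\int_0^\infty E\,q(E)\,dE .
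$$
At $\beta=2$, that is at $\gamma=2\hbar$, the right side equals $(1-4\log2)/3$.
This is Hulth\'en's value for the ground state of the uniform chain. As
$\beta\to-\infty$ it tends to the fully ferromagnetic value $1/3$.

\end{document}
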